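# Strongly Connected Components of Isotropically Directed Lattices Have Non-Percolation Exponents in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study percolation of isotropically directed bonds on an arbitrary graph. We prove that, whenever one-way bonds are present, the probability that two sites can be reached from each other is at most the standard connection probability raised to a power $1+c$. The constant $c>0$ is explicit and does not depend on the graph. Combined with the polynomial decay of critical connections, this shows that the strongly connected components cannot have the critical exponents of standard percolation on the hypercubic lattice of any dimension $d\ge2$, including the cubic lattice. The proof uses an exploration that locates a cutting bond without examining its state.

## I. Introduction

The percolation model of Broadbent and Hammersley [1] allowed from the outset for bonds that transmit in one direction only. Redner [2] studied mixtures of such bonds (diodes) with two-way bonds (resistors) and vacancies. When neither orientation of a diode is favored, the set of sites reachable from a given site has exactly the law of a standard percolation cluster [3–5]. New critical behavior must therefore be sought in quantities that involve both directions. The most natural are the strongly connected components (SCCs), the maximal sets of mutually reachable sites.

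De Noronha *et al.* [6] simulated the SCCs on planar and cubic lattices. They found the threshold of standard percolation but different exponents. For the order parameter they obtained $\beta_{scc}\approx0.26$ in two dimensions and $\beta_{scc}\approx0.76$ in three, against $\beta=5/36$ and $\beta\approx0.42$. Later simulations support this conclusion on planar lattices [7,8] and in dimensions up to seven [9]. Exact exponents have been computed on hierarchical lattices [2,10].

Rigorous results are more limited. For independent opposite directions, Liu, Rolla and Shi [11] proved that the two thresholds agree on every amenable transitive graph, and their results give $\beta_{scc}\le2\beta$. They also proved that the mean SCC size is finite at criticality when the triangle diagram is small, which separates the two models in sufficiently high dimension. Outside that regime, we know of no bound in the literature that excludes $\beta_{scc}=\beta$. The difficulty is that the outgoing path and the return path may use the same diodes in the same direction, so they cannot be treated as independent or disjoint.

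Here we prove an inequality that separates the exponents in all dimensions at once. It holds on every graph and uses neither planarity nor a scaling hypothesis.

Section II defines the model and states the inequality. Section III proves it. Section IV derives its consequences for critical exponents, and Section V discusses its limits.

## II. Definition of the model and comparison with standard percolation

We work on a countable graph, possibly with multiple bonds. Independently of the others, each bond is a vacancy with probability $p_0$, a diode of uniformly random orientation with probability $p_1$, and a resistor with probability $p_2$. A bond therefore transmits in a prescribed direction with probability

$$p=p_2+\tfrac12p_1 .$$

We set $q=1-p$ and assume $p_1>0$, so that $0<p<1$.

For sets of sites $X$ and $Y$, we write $X\to Y$ if a directed path leads from $X$ to $Y$, and $X\rightleftarrows Y$ if also $Y\to X$. We write $P_p$ for standard bond percolation with parameter $p$, and $X\sim Y$ for connection in that model.

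**Theorem.** *On every graph, and for all disjoint sets of sites $X$ and $Y$,*

$$P(X\rightleftarrows Y)\le P_p(X\sim Y)^{1+c},\qquad c=\frac{p_1}{9000\,\ln(2/p)} . \tag{1}$$

*If $p_2\le p^2$, the inequality also holds with the absolute constant $c=4\times10^{-5}$. In that case the probabilities may vary from bond to bond.*

Both parameterizations simulated in Ref. [6] satisfy $p_2\le p^2$.

The two probabilities in Eq. (1) are increasing limits over finite subgraphs. Merging $X$ into one site and $Y$ into another changes neither event. It is thus enough to consider a *network* $H$, meaning a finite graph with a source $s$ and a target $t\ne s$. We put

$$m(H)=P_p(s\sim t),\qquad R(H)=P(s\rightleftarrows t).$$

We first use the bond-by-bond replacement method of McDiarmid [3]. Fix the states of all bonds except $e=uv$. Let $a$ and $b$ be the indicators that $e$ transmits from $u$ to $v$ and from $v$ to $u$.

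As a function of $(a,b)$, the indicator of $s\to t$ is one of $0,1,a,b$. To see this, suppose that no path from $s$ to $t$ avoids $e$. A self-avoiding path uses $e$ in only one direction. If each direction could complete such a path, we would have both $s\to v$ and $v\to t$ without using $e$, a contradiction.

The same holds for $t\to s$. Hence the indicator of $s\rightleftarrows t$ is one of $0,1,a,b,ab$, and only the last of these has a mean that depends on $p_2$ at fixed $p$. Raising $p_2$ on one bond at fixed $p$ therefore leaves $P(s\to t)$ unchanged and cannot decrease $R$. At $p_2=p$ the bond is undirected. It follows that $P(s\to t)=P(t\to s)=m(H)$ and that

$$R(H)\le p\,R(H/e)+q\,R(H\setminus e), \tag{2}$$

where $H/e$ and $H\setminus e$ denote contraction and deletion. For $m$, the same relation holds with equality.

Equation (2) can be applied adaptively, as in the decision-tree method of Gladkov [12]. An *exploration* queries the bonds of standard percolation one at a time. Its decisions depend only on earlier answers and on independent random numbers. Bonds found open are contracted, bonds found closed are deleted, and loops are discarded. If $H'$ is the remaining network, then $m(H')$ is the conditional probability of $s\sim t$ given the answers. Iterating Eq. (2) gives

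$$\langle m(H')\rangle=m(H),\qquad R(H)\le\langle R(H')\rangle . \tag{3}$$

Here $R(H')$ is computed with the original directed law on all remaining bonds. We also note that one query multiplies the conditional probability of an increasing event by at most $1/p$.

Finally, we need the familiar fact that small networks can imitate bonds of any strength (see, e.g., Ref. [13]). If a network has connection probability $w$, adding a bond in series gives $pw$, and adding one in parallel gives $p+qw$. These two contractions map $[0,1]$ onto $[0,p]$ and $[p,1]$. The values obtainable from a single bond by repeating them are therefore dense in $[0,1]$.

## III. Isolation of a cutting bond

Call a network a *bottleneck* if exactly one bond $e$ is attached to its source. A round trip must then use $e$ in both directions, so

$$m(H')=p\,m(H'/e),\qquad R(H')=p_2\,R(H'/e). \tag{4}$$

The round trip thus loses an extra factor $p_2/p<1$. We show that every network with small $m$ can be reduced to a bottleneck with a positive share of its connection probability. This statement concerns standard percolation only.

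**Proposition.** *Let $\Lambda=(2/p)^5$, and suppose that $m=m(H)$ satisfies $0<m<1/\Lambda$. There is an exploration whose outcome always satisfies $m(H')\le p\Lambda m$, and for which*

$$\big\langle m(H')\,\mathbf 1\{H'\text{ is a bottleneck}\}\big\rangle\ge\frac{p\,m}{900}. \tag{5}$$

Since $p\Lambda m<1$, the exploration never merges $s$ with $t$. It has two stages.

### A. Holding bonds back

A bond is *cutting* if, given the states of the other bonds, $s\sim t$ holds when it is open and fails when it is closed.

The first stage grows the cluster of the source, but sometimes marks a bond as *held* instead of querying it. A held bond stays in the network and is not queried during this stage. For the current network we follow three quantities:

- $M$ is the probability that $s\sim t$.
- $\tilde M\le M$ is the probability that $s\sim t$ without using held bonds.
- $U$ is $p$ times the expected number of held bonds that are cutting.

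Initially $M=\tilde M=m$ and $U=0$. The stage stops as soon as $M\ge2m$ or $\tilde M=0$.

Until then, some bond $e$ at the source is not held, and we pick one. Let $\phi$ be the difference between the values of $M$ with $e$ open and with $e$ closed, and define $\tilde\phi$ likewise for $\tilde M$. Thus $\phi$ is the probability that $e$ is cutting. We hold $e$ with probability

$$h=\frac{q\phi}{M+q\phi}, \tag{6}$$

and query it otherwise.

A query changes $(M,\tilde M)$ by $(q\phi,q\tilde\phi)$ with probability $p$, and by $(-p\phi,-p\tilde\phi)$ with probability $q$. It leaves the mean of $U$ unchanged, because each term of $U$ is a conditional probability. Holding $e$ leaves $M$ unchanged, lowers $\tilde M$ by $p\tilde\phi$, and raises $U$ by $p\phi$.

Equation (6) says that $(1-h)q\phi=hM$. Given the past, the mean increments in one step are therefore $\langle\Delta M\rangle=0$, $\langle\Delta U\rangle=hp\phi\ge0$, and

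$$\langle\Delta(M\tilde M)\rangle=(1-h)pq\,\phi\tilde\phi-hp\,M\tilde\phi=0, \tag{7}$$

$$\langle\Delta(M^2)\rangle=(1-h)pq\,\phi^2=M\,\langle\Delta U\rangle . \tag{8}$$

The number of steps is bounded by the number of bonds, so these identities can be summed. Let a subscript 1 denote final values. At the end, either $\tilde M_1=0$ or $M_1\ge2m$, so Eq. (7) gives

$$m^2=\langle M_1\tilde M_1\rangle\le\big\langle M_1^2\,\mathbf 1\{M_1\ge2m\}\big\rangle\le4\big\langle(M_1-m)^2\big\rangle .$$

Before the end we have $M<2m$, so Eq. (8) gives $\langle(M_1-m)^2\rangle\le2m\langle U_1\rangle$. Hence

$$\langle U_1\rangle\ge m/8,\qquad \langle M_1\rangle=m,\qquad M_1\le2m/p . \tag{9}$$

Let $H_1$ be the network at this point. List all bonds at its source, held or not, as $e_1,\dots,e_k$, and let $v_1,\dots,v_k$ be their other ends. Let $C$ be the open cluster of $t$ in $H_1$ with the source removed. Let $N$ be the number of indices $i$ with $v_i\in C$.

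The bond $e_i$ is cutting exactly when $v_i\in C$ and the other $N-1$ bonds from $s$ to $C$ are closed. Every held bond that remains is at the source. Consequently,

$$M_1=\langle1-q^N\mid H_1\rangle,\qquad U_1\le\langle Npq^{N-1}\mid H_1\rangle . \tag{10}$$

Let $F$ be the event that $N\ge1$, the first listed bond from $s$ to $C$ is open, and the other $N-1$ are closed. Given $N\ge1$, its probability is $pq^{N-1}$. Since $q^{-i}\ge1+ip$, we have

$$1-q^N=pq^{N-1}\sum_{i=0}^{N-1}q^{-i}\ge Npq^{N-1}\Big[1+\tfrac12(N-1)p\Big].$$

The bracket exceeds 16 when $N>31/p$. For every $N\ge1$, therefore,

$$Npq^{N-1}\le\frac{31}{p}\,pq^{N-1}+\frac1{16}\big(1-q^N\big).$$

Averaging and using Eqs. (9) and (10), we obtain $m/8\le(31/p)P_p(F)+m/16$, that is,

$$P_p(F)\ge\frac{p\,m}{496}. \tag{11}$$

### B. Finding the bond without querying it

On $F$, a single open bond joins the source to $C$. The second stage tries to identify that bond and then to eliminate all other bonds at the source.

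Let $Z$ be the conditional probability of $N\ge1$ given the answers so far, and let $M$ still denote the conditional probability of $s\sim t$. We always have $M\le Z$. By Eqs. (9) and (10), at the start of this stage

$$Z\le M_1/p\le z,\qquad z=2m/p^2 .$$

**Step 1.** In $H_1$ with the source removed, uncover the clusters of $v_1,v_2,\dots$ in turn, one bond at a time, skipping any cluster already uncovered. No source bond is queried. Stop as soon as $Z\ge4z$, and let $j$ be the index being treated. If this never happens, end the exploration.

**Step 2.** Grow the cluster of the source by querying bonds that leave it, never querying $e_j$. Stop when no such bond remains, or as soon as $M\ge16z/p$.

Throughout Step 1 we have $M\le Z\le4z/p$. Throughout Step 2 we have

$$M\le16z/p^2=32m/p^4=p\Lambda m .$$

This is the first assertion of the Proposition.

To prove Eq. (5), condition on the first stage, on $C$, and on the states of all bonds with an end in $C$. These data determine whether $F$ occurs, and we suppose that it does. Let $e_{i^*}$ be the open bond from $s$ to $C$. Under this conditioning, every other bond between $C$ and its complement is closed. Bonds with no end in $C$ are still independently open with probability $p$.

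The exploration does not know these data, and $Z$ and $M$ remain the same functions of its answers as before. Consider a query of a bond other than $e_{i^*}$ that has an end outside $C$. Either the bond has its usual law, in which case the means of $Z$ and $M$ are unchanged, or it is certainly closed, in which case neither can increase. Along such queries, $Z$ and $M$ are therefore nonnegative supermartingales.

All queries of Step 1 made before the index $i^*$ is reached are of this kind. By the maximal inequality, $Z$ reaches $4z$ during them with probability at most $1/4$. If it does not, Step 1 begins to uncover $C$. Reaching $t$ would make $Z=1>4z$, so Step 1 then stops with $j=i^*$.

Suppose that $j=i^*$. In Step 2 the cluster of the source cannot enter $C$, so all queries are again of the same kind. Since $M$ starts from at most $4z/p$, it reaches $16z/p$ with conditional probability at most $1/4$. If it does not, Step 2 ends with $e_j$ as the only unqueried bond leaving the cluster of the source. The outcome $H'$ is then a bottleneck.

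Thus, given $F$, the outcome is a bottleneck with probability at least $9/16$. The event $F$ implies $s\sim t$, and $m(H')$ is the conditional probability of $s\sim t$. By Eq. (11), the left side of Eq. (5) equals

$$P_p(s\sim t,\ H'\text{ is a bottleneck})\ge\frac9{16}\cdot\frac{p\,m}{496}\ge\frac{p\,m}{900}.$$

This proves the Proposition.

### C. Proof of the inequality

Take $c$ as in Eq. (1), so that $\Lambda^c=e^{p_1/1800}$. Fix $n$, and let $A$ be the largest value of $R/m^{1+c}$ among networks with at most $n$ bonds and $m>0$. Apart from isolated sites there are finitely many such networks, so some $H$ attains the maximum. We claim that $A\le\Lambda^c$.

If $m=m(H)\ge1/\Lambda$, the claim follows from $R\le m$. Otherwise we apply the Proposition to $H$. Every outcome has at most $n$ bonds, and so satisfies

$$R(H')\le A\,m(H')\,(\Lambda m)^c .$$

For a bottleneck, Eq. (4) and the bound $m(H')/p\le\Lambda m$ improve this to

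$$R(H')\le p_2A\Big[\frac{m(H')}p\Big]^{1+c}\le\frac{p_2}{p}\,A\,m(H')\,(\Lambda m)^c .$$

Since $1-p_2/p=p_1/(2p)$, Eqs. (3) and (5) give

$$A\,m^{1+c}=R(H)\le A\,m^{1+c}\,e^{p_1/1800}\Big(1-\frac{p_1}{1800}\Big).$$

The product of the last two factors is smaller than 1, which forces $A=0$. The claim holds in both cases.

As $n$ was arbitrary, every network satisfies $R\le\Lambda^cm^{1+c}$. Applied to $\ell$ copies of a network in series, this reads $R^\ell\le\Lambda^cm^{\ell(1+c)}$. Taking $\ell$th roots and letting $\ell\to\infty$ proves Eq. (1).

It remains to treat bonds that each satisfy $p_2\le p^2$, with possibly different values of $p$. By the monotonicity shown in Sec. II, we may assume $p_2=p^2$ on every bond, which means that the two directions are independent.

Start from bonds with $p=1/2$ and $p_2=1/4$. Adding such a bond in series or in parallel preserves the independence of the two directions, and the resulting connection probabilities are dense in $[0,1]$. We replace each bond of a given finite network by one of these approximations, apply Eq. (1) with $p=p_1=1/2$, and pass to the limit. The constant obtained is $1/(18000\ln4)>4\times10^{-5}$. This completes the proof of the Theorem.

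## IV. Results for the critical exponents

We now work on $\mathbb Z^d$ with $d\ge2$. We approach the line $p_2+\frac12p_1=p_c$ along any curve on which $p_1$ stays away from zero, so that $c>0$ can be kept fixed. Distances are measured in the maximum norm, and $B$ denotes a constant that may change from line to line.

Let $K$ be the standard cluster of the origin and $S$ its SCC. Let $\theta$ be the probability that $K$ is infinite, $\pi(n)$ the probability that it reaches distance $n$, and $\chi$ its mean size. The subscript *scc* denotes the same quantities for $S$.

We use two results on standard percolation. The first is that, for some $\alpha=\alpha(d)>0$,

$$\pi(n)\le Bn^{-\alpha}\qquad\text{at }p=p_c . \tag{12}$$

This is classical for $d=2$ [14], and was recently proved by Feng for all $d\ge3$ [15]. The second is that $\chi\ge1/[B(p_c-p)]$ below the threshold, so that $\chi=\infty$ at $p_c$ [16].

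**Order parameter and radius.** Take $X$ to be the origin and $Y$ the set of sites at distance at least $n$. Equation (1) and its limit as $n\to\infty$ give, for every $p$,

$$\pi_{scc}(n)\le\pi(n)^{1+c},\qquad\theta_{scc}\le\theta^{1+c}. \tag{13}$$

For $p>p_c$, the standard coupling of $p$ with $p_c$ inside a box of radius $n$ gives $\theta\le Bn^{-\alpha}+Bn^d(p-p_c)$. Choosing $n$ of order $(p-p_c)^{-1/(d+\alpha)}$ yields $\theta\le B(p-p_c)^{\alpha/(d+\alpha)}$. Therefore

$$\frac{\theta_{scc}}{\theta}\le B\,(p-p_c)^{c\alpha/(d+\alpha)}\quad(p>p_c),\qquad\frac{\pi_{scc}(n)}{\pi(n)}\le Bn^{-c\alpha}\quad(p=p_c). \tag{14}$$

**Mean size.** For $p<p_c$, we sum Eq. (1) over the position of the target. For targets beyond distance $n$, Eq. (12) bounds the extra power of the connection probability. This gives $\chi_{scc}\le(2n+1)^d+Bn^{-c\alpha}\chi$. Choosing $n=\lceil\chi^{1/(d+c\alpha)}\rceil$, we find

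$$\chi_{scc}\le B\,\chi^{d/(d+c\alpha)} . \tag{15}$$

**Size distribution.** We use a ghost site, as in Ref. [17]. Join every site of a finite box to the ghost through its own copy of a network with connection probability $w$.

If the SCC of the origin within the box has at least $n$ sites, then the origin and the ghost are mutually reachable with conditional probability at least $1-2(1-w)^n$. In standard percolation, the origin is connected to the ghost with probability at most $\langle1-(1-w)^{|K|}\rangle$.

We apply Eq. (1), let $1-w\to e^{-2/n}$, and then let the box grow. Since $1-2e^{-2}>1/2$, we obtain

$$P(|S|\ge n)\le2\big\langle1-e^{-2|K|/n}\big\rangle^{1+c}\le2\Big[\frac2n\sum_{k=1}^nP_p(|K|\ge k)\Big]^{1+c}. \tag{16}$$

Equations (13)–(16) do not assume that critical exponents exist. When the exponents do exist, they obey the inequalities of Table I. Strictness follows from $\beta\ge\alpha/(d+\alpha)$, $\zeta\ge\alpha$ and $\gamma\ge1$. For the last row, Eq. (12) gives $\tau\ge2+\alpha/d$, while $\chi=\infty$ gives $\tau\le3$. The bracket in Eq. (16) is then $n^{2-\tau+o(1)}$.

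**Table I.** Exponent inequalities on $\mathbb Z^d$ for all $d\ge2$. The SCC exponents are defined by the same formulas, with $S$ in place of $K$.

| Quantity | Definition | Inequality |
|---|---|---|
| Order parameter | $\theta=(p-p_c)^{\beta+o(1)}$ | $\beta_{scc}\ge(1+c)\beta>\beta$ |
| Radius at $p_c$ | $\pi(n)=n^{-\zeta+o(1)}$ | $\zeta_{scc}\ge(1+c)\zeta>\zeta$ |
| Mean size | $\chi=(p_c-p)^{-\gamma+o(1)}$ | $\gamma_{scc}\le\dfrac{d}{d+c\alpha}\,\gamma<\gamma$ |
| Size distribution at $p_c$ | $P_p(\lvert K\rvert\ge n)=n^{2-\tau+o(1)}$ | $\tau_{scc}-2\ge(1+c)(\tau-2)>\tau-2$ |

**Fractal dimension.** Simulations measure the size $S_{\max}$ of the largest SCC in a periodic box of side $L$ at $p_c$. For two sites at distance $2k+1$ or $2k+2$, the boxes of radius $k$ around them are disjoint. Their standard connection probability is thus at most $\pi(k)^2$. Equation (1) gives

$$\langle S_{\max}\rangle^2\le\sum_{x,y}P(x\rightleftarrows y)\le BL^d\sum_{k=0}^{L}(k+1)^{d-1}\pi(k)^{2(1+c)} .$$

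If $\langle S_{\max}\rangle=L^{d_{scc}+o(1)}$, it follows that

$$d_{scc}\le\max\{d/2,\ d-(1+c)\zeta\}. \tag{17}$$

At $p_c$, the mean number of sites of $K$ at distance exactly $n$ is at least one [14]. With the same two-box bound, this gives $\zeta\le(d-1)/2$. The right side of Eq. (17) is therefore strictly smaller than $d-\zeta$, which is the hyperscaling value of the standard fractal dimension $d_f$ for $d<6$.

## V. Discussion

We have shown that mutual reachability is polynomially rarer than reachability on every graph with isotropically directed bonds. The difference between SCC exponents and standard exponents reported in Ref. [6] therefore holds in every dimension $d\ge2$ and for every positive density of diodes. For independent opposite directions, the bound $\theta_{scc}\ge\theta^2$ that follows from Ref. [11] combines with Eq. (13) to give

$$(1+c)\,\beta\le\beta_{scc}\le2\beta .$$

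The inequality also applies to crossing events. If a box is crossed with probability $m$ in standard percolation, the directed model crosses it in exactly one of the two directions with probability at least $2m(1-m^c)$, whatever its size. In particular, no network of isotropic random diodes can imitate, even approximately, a resistor that is present with probability $1/2$. A statement of the same kind, that bond percolation cannot imitate site percolation, was proved by Gladkov and Zimin [18].

Our constant is far from the observed values. The fractal dimensions reported by Wang and Li [9] correspond to ratios $(d-d_{scc})/(d-d_f)$ of about 1.88, 1.80, 1.81 and 1.87 for $d=2,3,4,5$. Our argument neither determines the exponents nor proves that they are independent of $p_1$. On general graphs, some dependence on $p_1$ is unavoidable, since a single bond has $m=p$ and $R=p-p_1/2$. For independent opposite directions, the same example shows that the best constant in Eq. (1) is at most 1. Its exact value remains open.
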